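\documentclass[reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\E}{{\mathbb{E}}}
\DeclareMathOperator{\re}{Re}

\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\dd}{{\mathrm{d}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Zeros of polynomials and the mean value property]{Uniform clustering
of zeros follows from the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a one-page, self-contained proof of the theorem of Hughes and
Nikeghbali on the uniform clustering of zeros of polynomials near the unit
circle. The Erd\H{o}s--Tur\'an inequality, on which their argument rests, is
proved along the way, by applying the mean value property once to a
fractional power of a polynomial. No Fourier analysis, approximation or
theory of conjugate functions is needed. One further lemma turns the same
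argument into a short proof of the sharp inequality of Shu and Wang.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This paper concerns the reason why a polynomial with coefficients of moderate
size has its zeros spread evenly around the unit circle.

Consider a polynomial with complex coefficients,
\begin{equation}\label{eq:P}
P(Z)=\sum_{k=0}^N a_kZ^k,\qquad N\geq1,\quad a_0a_N\neq0 .
\end{equation}
List its zeros, with multiplicity, as $z_j=r_je^{\ii\theta_j}$, where $r_j>0$
and $0\leq\theta_j<2\pi$. For $0<\rho<1$ and $0\leq\theta<\phi\leq2\pi$, the
zeros in an annulus and in a sector are counted by
\[
\nu_N(\rho):=\#\Bigl\{j\ :\ 1-\rho\leq r_j\leq\frac1{1-\rho}\Bigr\},
\qquad
\nu_N(\theta,\phi):=\#\{j\ :\ \theta\leq\theta_j<\phi\},
\]
and the size of the coefficients is measured by
\[
L_N(P):=\log\sum_{k=0}^N|a_k|-\frac12\log|a_0|-\frac12\log|a_N| .
\]
Our purpose is to give a simple proof of the main theorem of \cite{HN}.

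\begin{thm}[Hughes--Nikeghbali]\label{thm:main}
For each $N\geq1$ let $P_N$ be a polynomial of the form \eqref{eq:P}, and
suppose that $L_N(P_N)=o(N)$. Then, whenever $0<\rho<1$ and
$0\leq\theta<\phi\leq2\pi$,
\[
\lim_{N\to\infty}\frac1N\nu_N(\rho)=1
\qquad\text{and}\qquad
\lim_{N\to\infty}\frac1N\nu_N(\theta,\phi)=\frac{\phi-\theta}{2\pi}.
\]
\end{thm}

The two limits are immediate from the following two inequalities, both of
which are proved in full below. The first is due to Erd\H{o}s and Tur\'an
\cite{ET}, with a larger constant. The second is Theorem~3 of \cite{HN}.

\begin{thm}\label{thm:angles}
For $P$ as in \eqref{eq:P} and $0\leq\theta<\phi\leq2\pi$,
\begin{equation}\label{eq:angles}
\left|\frac1N\nu_N(\theta,\phi)-\frac{\phi-\theta}{2\pi}\right|^2
\leq\frac4N L_N(P).
\end{equation}
\end{thm}

\begin{thm}\label{thm:moduli}
For $P$ as in \eqref{eq:P} and $0<\rho<1$,
\begin{equation}\label{eq:moduli}
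1-\frac1N\nu_N(\rho)\leq\frac2{N\rho}L_N(P).
\end{equation}
\end{thm}

The difficulty lies in the angles. Hughes and Nikeghbali obtain
Theorem~\ref{thm:moduli} from Jensen's formula, and quote the
Erd\H{o}s--Tur\'an inequality. The short treatments of the angles known to us
are of two kinds.

The first is Fourier analytic; see Soundararajan \cite{Sound}, and
\cite{Granville} for a related exposition. One bounds the power sums
$\sum_je^{\ii k\theta_j}$ for all $k$, and then approximates the indicator
function of an arc. This is done through Weyl's criterion if only the limit
is wanted, and through a smoothing kernel if a rate is wanted. The second kind
goes back to Ganelius \cite{Ganelius}, who observed that the error in counting
the angles is a difference of two values of a conjugate function, whose
derivative is bounded on one side. Mignotte \cite{Mignotte} refined this
approach, and Amoroso and Mignotte \cite{AM} made it very short by appealing
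to classical theorems on conjugate functions. Their paper is the closest to
ours.

We keep Ganelius's observation, but need no theorem on conjugate functions.
Suppose that the number of zeros in some sector is off by $D$. Move the zeros
radially onto the unit circle, normalise the constant term to be $1$, and
raise the polynomial to the power $2/D$. On the circle, the resulting function
has mean $1$ and modulus at most $e^{2L_N(P)/D}$. Its argument makes a full
turn at speed $N/D$, so it spends a proportion at least $D/(2N)$ of the time
in the left half-plane. Hence
\[
1\leq e^{2L_N(P)/D}\Bigl(1-\frac D{2N}\Bigr),
\]
and \eqref{eq:angles} follows. There is no test function to construct and no
integral to evaluate, and the rate comes at no extra cost.

Several ingredients are classical. Moving the zeros onto the circle is an idea
of Schur (see \cite[Section~3]{Sound}). Theorem~\ref{thm:moduli} comes down to
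Landau's inequality for the Mahler measure, and its proof by reflecting zeros
is standard. Taking real parts in the mean value of an exponential is how
Zygmund proves the exponential integrability of conjugate functions
\cite[Chapter~VII]{Zygmund}. What we have not found elsewhere is the full-turn
argument, with the exponent dictated by the error $D$ itself.

The constant $4$ in \eqref{eq:angles} is already smaller than the constants
$6.56\ldots$, $6.48\ldots$ and $5.09\ldots$ of \cite{Ganelius}, \cite{Sound}
and \cite{Carneiro}. (The last two papers, like \cite{Mignotte}, allow a mean
of $\log^+$ in place of $L_N(P)$, a refinement which we do not treat.) Shu and
Wang \cite{SW} reached the constant $2$ by a long analysis of an energy
minimisation problem, and our method recovers this too.

The paper is arranged as follows. Section~\ref{sect:estimates} contains the
whole proof of Theorems~\ref{thm:main}, \ref{thm:angles} and~\ref{thm:moduli}.
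The other two sections are supplements: section~\ref{sect:random} deduces the
version of Theorem~\ref{thm:main} for random polynomials, and
section~\ref{sect:sharp} replaces $4$ by $2$.

\section{Basic estimates}\label{sect:estimates}

Fix $P$ and write $L=L_N(P)$. Our one tool is the mean value property: if $f$
is holomorphic in the open unit disc and continuous on its closure, then
$f(0)$ is the mean of $f$ over the unit circle.

Since $|a_0|=|a_N|\prod_jr_j$, we have for all real $t$
\begin{equation}\label{eq:product}
\prod_{j=1}^N\frac{|1-r_je^{\ii(t-\theta_j)}|}{\sqrt{r_j}}
=\frac{|P(e^{\ii t})|}{\sqrt{|a_0a_N|}}\leq e^{L}.
\end{equation}
The square of the $j$th factor is $r_j+1/r_j-2\cos(t-\theta_j)$. So the
product does not increase if $r_j$ is replaced by $1/r_j$ or by $1$.

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Replace each $r_j$ in \eqref{eq:product} by $u_j=\min(r_j,1/r_j)$. This shows
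that $\prod_j(1-u_je^{-\ii\theta_j}Z)$, whose mean over the unit circle is
$1$, has modulus at most $e^L\prod_j\sqrt{u_j}$ there. Every $u_j$ is at most
$1$, and each zero outside the annulus has $u_j<1-\rho\leq e^{-\rho}$.
Therefore
\[
1\leq e^L\prod_{j=1}^N\sqrt{u_j}
\leq\exp\Bigl(L-\frac\rho2\bigl(N-\nu_N(\rho)\bigr)\Bigr),
\]
which is \eqref{eq:moduli}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angles}]
Let $D=|\nu_N(\theta,\phi)-N(\phi-\theta)/2\pi|$. We must show that
$D^2\leq4NL$, and may assume $D>0$. For $s>0$ put
\[
f(Z)=\prod_{j=1}^N\bigl(1-e^{-\ii\theta_j}Z\bigr)^s ,
\]
using principal branches. This function is holomorphic in the open unit disc
and continuous on its closure, and $f(0)=1$. Replacing each $r_j$ in
\eqref{eq:product} by $1$ gives $|f(e^{\ii t})|\leq e^{sL}$.

For $0<x<2\pi$ the principal argument of $1-e^{\ii x}$ is $(x-\pi)/2$. Thus,
if $\sigma$ is the $2\pi$-periodic function equal to $(x-\pi)/2$ on
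$(0,2\pi]$, then
\[
f(e^{\ii t})=|f(e^{\ii t})|\,e^{\ii sV(t)},
\qquad\text{where}\quad V(t)=\sum_{j=1}^N\sigma(t-\theta_j).
\]
The sawtooth $V$ is periodic and left-continuous. It rises with slope $N/2$,
except that it drops by $\pi$ as $t$ passes each $\theta_j$ (modulo $2\pi$).
Consequently
\[
V(\phi)-V(\theta)=\frac N2(\phi-\theta)-\pi\nu_N(\theta,\phi)=\pm\pi D .
\]
Being periodic, $V$ must climb from the smaller of these two values to the
larger, and it has no upward jumps. Hence
\begin{equation}\label{eq:sweep}
\text{$V$ takes on $(0,2\pi]$ every value in some interval $J$ of length
$\pi D$.}
\end{equation}

Now choose $s=2/D$. Then $J$ is a full period of $\cos(sy)$, so
$\cos(sy)\leq0$ on a subset of $J$ of length $\pi D/2$. As $V$ is piecewise
linear with slope $N/2$, the set of $t\in(0,2\pi]$ which it maps into this
subset has length at least $\pi D/N$. So $\re f\leq0$ on a proportion at least
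$D/(2N)$ of the circle, while $\re f\leq e^{2L/D}$ on the rest. By the mean
value property,
\[
1=\frac1{2\pi}\int_0^{2\pi}\re f(e^{\ii t})\;\dd t
\leq e^{2L/D}\Bigl(1-\frac D{2N}\Bigr)
\leq\exp\Bigl(\frac{2L}D-\frac D{2N}\Bigr),
\]
and so $D^2\leq4NL$.
\end{proof}

If $L_N(P_N)=o(N)$, the right hand sides of \eqref{eq:angles} and
\eqref{eq:moduli} tend to zero. This proves Theorem~\ref{thm:main}.

\begin{rem}
The definition of $L$ enters only through \eqref{eq:product}. Both
inequalities, and Theorem~\ref{thm:sharp} below, therefore remain true when
$\sum_k|a_k|$ is replaced by the smaller quantity $\max_{|Z|=1}|P(Z)|$.
\end{rem}

\section{Uniform clustering for random polynomials}\label{sect:random}

The probabilistic applications in \cite{HN} all go through Theorem~5 of that
paper. For completeness we include it, with the deduction given there. No
independence is assumed, and we set $\nu_N(1)=N$.

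\begin{thm}[Hughes--Nikeghbali]\label{thm:random}
Let $P_N(Z)=\sum_{k=0}^Na_{N,k}Z^k$, $N\geq1$, be random polynomials with
$a_{N,0}a_{N,N}\neq0$ almost surely, and write $L_N=L_N(P_N)$. If
$\E[L_N]=o(N)$, then there is a deterministic sequence $0<\alpha_N\leq N$ with
$\alpha_N=o(N)$ such that
\[
\frac1N\nu_N\Bigl(\frac{\alpha_N}N\Bigr)\to1
\qquad\text{and}\qquad
\frac1N\nu_N(\theta,\phi)\to\frac{\phi-\theta}{2\pi}
\]
in probability and in $p$\textsuperscript{th} mean, for every $p>0$. If
$0<\alpha_N\leq N$ is any deterministic sequence with $L_N=o(\alpha_N)$ almost
surely, then both limits hold almost surely and in $p$\textsuperscript{th}
mean.
\end{thm}

\begin{proof}
By \eqref{eq:moduli} and \eqref{eq:angles}, the two errors are at most
$2L_N/\alpha_N$ and $2\sqrt{L_N/N}$, which gives the almost sure statement.
If $\E[L_N]=o(N)$, take $\alpha_N=\min\{N,\sqrt{N\E[L_N]}\}$, which is
positive because $L_N\geq\log2$. Both bounds then tend to zero in mean, and so
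in probability. In either case the errors are at most $1$, so convergence in
$p$\textsuperscript{th} mean follows.
\end{proof}

\section{The optimal constant}\label{sect:sharp}

In the proof of Theorem~\ref{thm:angles} we averaged the real part of $f$.
Averaging a better harmonic function of $f$ gives the main result of
\cite{SW}.

\begin{thm}[Shu--Wang]\label{thm:sharp}
Inequality \eqref{eq:angles} holds with $2$ in place of $4$.
\end{thm}

For the form of the inequality with $\max_{|Z|=1}|P(Z)|$, examples in
\cite{AM} show that $2$ cannot be lowered. Our choice of harmonic function was
guided by the extremal distribution of \cite{AM,SW}. The use of extremal
harmonic functions to obtain sharp bounds for conjugate functions is well
established; see \cite{Brazitikos} for a recent instance and references. The
function $w(-\zeta)$ below also occurs in Biane's work on free unitary
Brownian motion \cite{Biane}. We use no result from these papers.

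Let $m$ be the even, $2\pi$-periodic function given by
\[
m(y)=\begin{cases}
0, & 0\leq y\leq\frac\pi2-1,\\[2pt]
\sqrt{1-(\frac\pi2-y)^2}, & \frac\pi2-1\leq y\leq\frac\pi2,\\[2pt]
1, & \frac\pi2\leq y\leq\pi .
\end{cases}
\]
Its integral over a period is $3\pi/2$, and $0\leq m\leq1$. So its integral
over any interval of length $\pi$ is at least $\pi/2$.

\begin{lem}\label{lem:h}
There is a harmonic function $h$ on the open unit disc such that
$h(e^{-x})\leq x$ for all $x>0$, and $h(re^{\ii y})\geq m(y)$ for all
$0\leq r<1$ and all real $y$.
\end{lem}

\begin{proof}
For $|\zeta|<1$, consider the equation
\begin{equation}\label{eq:w}
(1-w)e^w=\zeta(1+w).
\end{equation}
On the boundary of every sufficiently large half-disc
$\{\re w>0,\ |w|<R\}$ we have $|(1-w)e^w|\geq|1-w|>|\zeta(1+w)|$. By
Rouch\'e's theorem, \eqref{eq:w} has exactly one root $w(\zeta)$ with positive
real part. This root is simple, so it depends holomorphically on $\zeta$. Put
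$h(\zeta)=\re w(\zeta)$.

On $(0,1)$ the function $\log\frac{1+w}{1-w}-w=w+\frac23w^3+\cdots$ increases
from $0$ to $\infty$ and exceeds $w$. The point where it equals $x$ is
$w(e^{-x})$, and therefore $h(e^{-x})\leq x$.

Next let $\zeta=re^{\ii y}$ with $|y|\leq\pi$, and write
$w=w(\zeta)=u+\ii v$. We must show that $m(y)\leq u$. We may assume $u<1$, so
that $\zeta\neq0$, and by complex conjugation we may assume $v\geq0$. Taking
arguments in \eqref{eq:w} shows that $-y$ is congruent modulo $2\pi$ to
\[
\psi(v):=\arctan\frac v{1+u}+\arctan\frac v{1-u}-v .
\]
Regard $\psi$ as a function of $v$ with $u$ fixed. Then $\psi(0)=0$ and
\[
\psi'(v)=\re\frac{1+w^2}{1-w^2}=\frac{1-|w|^4}{|1-w^2|^2}.
\]
So $\psi$ increases up to $v_0=\sqrt{1-u^2}$, where the two arctangents add up
to $\pi/2$, and decreases afterwards. It follows that $\psi(v)\leq\pi/2-v_0$.

We also have $\psi(v)\geq0$. This is clear if $v\leq v_0$. If $v>v_0$, then
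$\psi(v)>\pi/2-v$, and $v<\sqrt2<\pi/2$ because \eqref{eq:w} and $|\zeta|<1$
give
\[
1+\frac{4u}{|1-w|^2}=\Bigl|\frac{1+w}{1-w}\Bigr|^2>e^{2u}>1+2u .
\]
Hence $|y|=\psi(v)\leq\pi/2-v_0$, and $m(y)\leq m(\pi/2-v_0)=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $D>0$, $f$ and $V$ as in section~\ref{sect:estimates}, but now with
$s=1/D$. For any $L'>L$, the function $g=e^{-sL'}f$ maps the closed unit disc
into the open one. So $h\circ g$ is harmonic in the open disc and continuous
on its closure. Lemma~\ref{lem:h} and the mean value property give
\[
\frac{L'}D\geq h(g(0))
=\frac1{2\pi}\int_0^{2\pi}h\bigl(g(e^{\ii t})\bigr)\;\dd t
\geq\frac1{2\pi}\int_0^{2\pi}m\bigl(sV(t)\bigr)\;\dd t .
\]
The function $sV$ is piecewise linear with slope $N/(2D)$, and by
\eqref{eq:sweep} it takes every value in an interval of length $\pi$. Changing
variables on each linear piece, we see that the last expression is at least
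\[
\frac1{2\pi}\cdot\frac{2D}N\cdot\frac\pi2=\frac D{2N}.
\]
Letting $L'$ decrease to $L$ gives $D^2\leq2NL$.
\end{proof}

\end{document}
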